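\documentclass[letterpaper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Discrete Whittaker processes and the Ishii--Stade conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Ishii--Stade conjecture on recurrence relations for Mellin transforms of $GL(n,\R)$ Whittaker functions. It was previously known for $n\le5$, and is one of the two conjectures assumed by Goldfeld, Stade and Woodbury in their orthogonality relation for $GL(n)$. The recurrences are obtained in closed form, from a finite spectral expansion for the difference operators which generate O'Connell's discrete Whittaker processes. We also show that the conjectured denominator is the smallest possible, determine all polynomial recurrences satisfied by the Mellin transform, and extend the conjectured relations to all split semisimple groups and all $K$-types.
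\end{abstract}

\maketitle

\section{Introduction}

\subsection{Class one Whittaker functions}

Fix $r\ge1$ and let $\h=\{\nu\in\C^{r+1}:\ \sum_i\nu_i=0\}$. The class one $SL(r+1,\R)$ Whittaker function with parameter $\nu\in\h$ is given by Givental's integral \cite{giv,gklo}
\begin{multline}\label{giv}
\Psi_\nu(y)=\int\exp\bigg(\sum_{k=1}^{r+1}\nu_k\Big(\sum_{i\le k}x_{k,i}-\sum_{i<k}x_{k-1,i}\Big)\\
-\sum_{1\le i<k\le r+1}\big(e^{x_{k,i}-x_{k-1,i}}+e^{x_{k-1,i}-x_{k,i+1}}\big)\bigg)\prod_{1\le i\le k\le r}dx_{k,i}.
\end{multline}
Here $x_{r+1,i}=x_i$ is fixed, the other variables range over $\R$, and $y_i=e^{x_i-x_{i+1}}$ for $1\le i\le r$. This function is symmetric in $\nu_1,\ldots,\nu_{r+1}$. Its Mellin transform
$$M_\nu(s)=\int_{(0,\infty)^r}\Psi_\nu(y)\prod_{i=1}^r y_i^{s_i}\,\frac{dy_i}{y_i}$$
converges when the real parts of $s_1,\ldots,s_r$ are large enough, locally uniformly in $\nu$, and has a meromorphic continuation to $\C^r$ \cite{fg}. For example, when $r=1$ and $r=2$ it is equal, respectively, to
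\be\label{low}
\Gamma(s+\nu_1)\Gamma(s+\nu_2)\qquad\text{and}\qquad
\frac{\prod_{i=1}^3\Gamma(s_1+\nu_i)\Gamma(s_2-\nu_i)}{\Gamma(s_1+s_2)},
\ee
the second formula being due to Bump \cite{bump}. In higher rank $M_\nu$ is a multiple Barnes integral \cite{stade,is}, and recurrence relations have to take the place of the identity $s\Gamma(s)=\Gamma(s+1)$.

We use the following notation. The standard basis of $\Z^r$ is $e_1,\ldots,e_r$, inequalities between vectors are read coordinatewise, and $|n|=\sum_i n_i$. For $l\in\Z$ we put $(x)_l=\Gamma(x+l)/\Gamma(x)$. For $\nu\in\h$ and $s\in\C^r$, with $s_0=s_{r+1}=0$, let
$$\nu_J=\sum_{j\in J}\nu_j,\qquad \nu'_m=\nu_1+\cdots+\nu_m,\qquad p_i(s)=s_{i-1}-s_i .$$
Thus $\nu'\in\C^r$, $p(s)\in\h$ and $p(s)'=-s$. We call $s$ {\em generic} if $1,s_1,\ldots,s_r$ are linearly independent over $\Q$, and we call $\nu$ generic if $\nu'$ is.

\subsection{The Ishii--Stade conjecture}

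The following was formulated by Goldfeld, Stade and Woodbury \cite{gsw}. In their notation, $M_\nu(s)$ is a constant multiple of $\widetilde W_{r+1,\nu}(s)$.

\begin{conj}[Ishii--Stade]
Let $1\le m\le r$ and $\delta\in\Z_+$. There are finitely many shifts $n\in\Z_+^r$, each with $n_m\ge\delta$, and polynomials $f_n(s,\nu)$ such that
$$M_\nu(s)=\bigg[\prod_{|J|=m}(s_m+\nu_J)_\delta\bigg]^{-1}\sum_n f_n(s,\nu)\,M_\nu(s+n),\qquad
\deg f_n+2|n|=\delta\binom{r+1}{m},$$
where $J$ runs over the subsets of $\{1,\ldots,r+1\}$ with $m$ elements.
\end{conj}

Friedberg and Goldfeld \cite{fg} showed that $M_\nu$ satisfies recurrence relations. The point of the conjecture is the direction of the shifts, together with the control of denominators and degrees. This is what allows contours in the Kuznetsov formula to be moved past the poles of $M_\nu$ with bounds uniform in $\nu$.

For $r\le2$ the conjecture follows from \eqref{low}. Stade and Trinh \cite{st} found an explicit recurrence in every rank and deduced relations of the required kind for $r=3$. The conjecture is proved for $r\le4$ in \cite{gsw}. The main theorem of that paper is an asymptotic orthogonality relation, with a power saving, for Hecke eigenvalues of Maass cusp forms on $SL(r+1,\Z)$, which are assumed to be tempered at infinity. For $r\ge5$ it depends on two conjectures: the one above, and a lower bound for Rankin--Selberg $L$-functions. We remove the first of these, and do not address the second.

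\subsection{Discrete Whittaker processes}

Let $Q(s)=\sum_{i=1}^r s_i^2-\sum_{i=1}^{r-1}s_is_{i+1}$. For generic $\nu$, define $c_\nu:\Z^r\to\C$ by $c_\nu(0)=1$, $c_\nu=0$ outside $\Z_+^r$, and
\be\label{rec}
\big[Q(\nu'+k)-Q(\nu')\big]\,c_\nu(k)=\sum_{i=1}^r c_\nu(k-e_i).
\ee
The bracket is equal to $Q(k)+\sum_i(\nu_i-\nu_{i+1})k_i$, so it is nonzero for $k\ne0$. The numbers $c_\nu(k)$ are the series coefficients of a fundamental Whittaker function \cite{h}. A formula of Ishii and Stade \cite{is} gives
\be\label{arr}
c_\nu(k)=\sum_\pi\ \prod_{i+j\le r+1}\frac{1}{(\pi_{ij}-\pi_{i,j-1})!\,(1+\nu_i-\nu_{i+j})_{\pi_{ij}-\pi_{i-1,j}}}.
\ee
The sum is over integer arrays with rows $0\le\pi_{i1}\le\cdots\le\pi_{i,r+1-i}=k_i$, $1\le i\le r$, the product is over $i,j\ge1$, and $\pi_{i0}=\pi_{0j}=0$.

O'Connell \cite{noc} read \eqref{rec} as saying that $c_\nu$ is harmonic for a difference operator dual to the quantum Toda Hamiltonian, and derived \eqref{arr} from an intertwining between these operators in consecutive ranks \cite[Proposition 2.1]{noc}. When the differences $\nu_i-\nu_{i+1}$ are non-negative integers, the Doob transform by $c_\nu$ is a Markov chain which jumps from $k$ to $k-e_i$ at rate $c_\nu(k-e_i)/c_\nu(k)$. It is the boundary of a chain on arrays, called the discrete Whittaker process.

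Our proof applies this point of view to the shifts in the conjecture. The chain moves in one direction only, so its generator is triangular. Between two given states, any polynomial in the generator and the operators commuting with it therefore has a finite spectral expansion, with eigenvectors given by \eqref{arr}. We take for this polynomial the denominator in the conjecture. It vanishes at precisely the eigenvalues which could contribute to a forbidden shift.

\subsection{Main results}

We treat all coordinates at once. For $d\in\Z_+^r$, set
$$D_d(s,\nu)=\prod_{m=1}^r\prod_{|J|=m}(s_m+\nu_J)_{d_m},\qquad N_d=\sum_{m=1}^r d_m\binom{r+1}{m}.$$

\begin{thm}\label{main}
Let $r\ge1$ and $d\in\Z_+^r$. There are polynomials $P_n\in\Z[s_1,\ldots,s_r]$, independent of $\nu$ and with $\deg P_n\le N_d-2|n|$, such that
\be\label{mainrec}
D_d(s,\nu)\,M_\nu(s)=\sum_{n\ge d,\ 2|n|\le N_d}P_n(s)\,M_\nu(s+n).
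\ee
For generic $s$ they are given, with $\nu^k=p(s+k)$, by
\be\label{Pn}
P_n(s)=\sum_{d\le k\le n}D_d(s,\nu^k)\,c_{\nu^k}(k)\,c_{-\nu^k}(n-k).
\ee
\end{thm}

\begin{cor}\label{IS}
The Ishii--Stade conjecture is true in every rank.
\end{cor}

The relation \eqref{mainrec} is sharp in two senses. The $P_n$ are unique, and $D_d$ divides the left-hand coefficient of every polynomial recurrence whose other shifts satisfy $n\ge d$. Precise statements are in Theorem~\ref{sharp}. A version of \eqref{mainrec} for other groups and for non-spherical Whittaker functions is given in Theorem~\ref{general}.

\begin{rem}
The difference equations \eqref{eig} from which we start are taken from \cite{noc26}, where they are shown to be equivalent to the recurrence of \cite{st}. Spectral expansions for the transition probabilities of the chain appear in \cite[Proposition 4.2]{noc} for $r=1$, and are proposed in higher rank in \cite{noc26}. The principle that an infinitesimal character forces a polynomial relation, indexed by a Weyl group orbit, on the asymptotics along a wall goes back to Harish-Chandra and to Casselman and Osborne \cite{co}. Theorem~\ref{general} is a quantitative form of it.
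\end{rem}

\subsection{Outline of the paper}

Section~\ref{s2} contains the spectral expansion, the proofs of Theorem~\ref{main} and Corollary~\ref{IS}, and some examples. Poles and residues are treated in Section~\ref{s3}, and are used in Section~\ref{s4} to classify the recurrences. Section~\ref{s5} deals with other root systems.

\section{Recurrences for $SL(r+1,\R)$}\label{s2}

For $n\in\Z_+^r$ let $R^nF(s)=F(s+n)$, and write $R_i=R^{e_i}$. Let $\A$ be the algebra of finite sums
$$A=\sum_{n\in\Z_+^r}A_n(s)R^n,\qquad A_n\in\C[s].$$
We say that $A$ has {\em weight at most} $N$ if $\deg A_n+2|n|\le N$ whenever $A_n\ne0$. Since $R^n\circ f(s)=f(s+n)R^n$, bounds on the weight add under composition.

For $2\le l\le r+1$, define $h_l\in\A$ as follows. Sum over all ways of covering exactly $l$ of the points $1,\ldots,r+1$ by disjoint singletons $\{i\}$ and pairs $\{i,i+1\}$, and give each covering the product of a factor $p_i(s)$ for each singleton and $R_i$ for each pair. The factors in any one product commute. The operator $h_l$ has integer coefficients and weight at most $l$. Its coefficient of $R^0$ is $\sigma_l(p(s))$, where $\sigma_l$ is the elementary symmetric polynomial of degree $l$. In particular,
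$$h_2=\sum_{i=1}^rR_i-Q(s).$$
In the variable $-s$, this is the operator underlying the chain of \cite{noc}.

The $h_l$ are the images of the quantum Toda Hamiltonians under the homomorphism $\partial/\partial x_i\mapsto p_i(s)$, $y_i\mapsto R_i$. We need two known facts about them \cite[Sections 2.1 and 2.4]{noc26}: they commute with one another, and
\be\label{eig}
h_lM_\nu=\sigma_l(\nu)M_\nu,\qquad 2\le l\le r+1.
\ee

Let $f(s,\nu)$ be a polynomial on $\C^r\times\h$ which is symmetric in $\nu$. It has a unique expansion
$$f(s,\nu)=\sum_a f_a(s)\,\sigma_2(\nu)^{a_2}\cdots\sigma_{r+1}(\nu)^{a_{r+1}},$$
and we define
$$\hat f=\sum_a f_a(s)\,h_2^{a_2}\cdots h_{r+1}^{a_{r+1}}\in\A,$$
with the functions of $s$ placed on the left. By \eqref{eig},
\be\label{hat}
\hat fM_\nu(s)=f(s,\nu)M_\nu(s).
\ee
The weight of $\hat f$ is at most $\deg f$. If $f$ is the restriction of a symmetric polynomial with integer coefficients, then $\hat f$ has integer coefficients.

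\begin{prop}\label{spec}
Let $s$ be generic, $n\in\Z_+^r$ and $\nu^k=p(s+k)$. The coefficient of $R^n$ in $\hat f$ is
$$\hat f_n(s)=\sum_{0\le k\le n}f(s,\nu^k)\,c_{\nu^k}(k)\,c_{-\nu^k}(n-k).$$
\end{prop}

\begin{proof}
Let $B=\{k\in\Z^r:\ 0\le k\le n\}$. To each $A\in\A$ associate the matrix
\be\label{mat}
A[j,j']=A_{j'-j}(s+j),\qquad j,j'\in B,
\ee
which is zero unless $j\le j'$. If $j\le j'\le j''$ and $j,j''\in B$, then $j'\in B$. Hence this correspondence is an algebra homomorphism.

The matrix of $h_2$ is triangular, with diagonal entries $-Q(s+k)$. These are distinct, because $Q$ is nondegenerate and $s$ is generic. For $k\in B$, put
$$u_k(j)=c_{\nu^k}(k-j),\qquad v_k(j)=c_{-\nu^k}(j-k),\qquad j\in B.$$
Write $\nu=\nu^k$, so that $\nu$ is generic and $\nu'=-s-k$. Since $Q$ is even,
$$Q(s+j)=Q(\nu'+k-j)=Q(-\nu'+j-k).$$
The recursion \eqref{rec}, for $\nu$ and for $-\nu$, now gives
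\begin{align*}
\sum_iu_k(j+e_i)-Q(s+j)u_k(j)&=-Q(s+k)u_k(j),\\
\sum_iv_k(j-e_i)-Q(s+j)v_k(j)&=-Q(s+k)v_k(j).
\end{align*}
Any term here whose argument lies outside $B$ is zero. So $u_k$ and $v_k$ are right and left eigenvectors of the matrix of $h_2$, with eigenvalue $-Q(s+k)$. Their supports meet only at $k$, where both are equal to one. It follows that $u_k(j)v_k(j')$ is the corresponding spectral projection.

The matrix of $h_l$ commutes with that of $h_2$, which has simple spectrum, so $u_k$ is also an eigenvector of $h_l$. Evaluating at $j=k$ shows that the eigenvalue is $h_l[k,k]=\sigma_l(\nu^k)$. Therefore
$$\big(h_2^{a_2}\cdots h_{r+1}^{a_{r+1}}\big)[0,n]=\sum_{k\in B}\sigma_2(\nu^k)^{a_2}\cdots\sigma_{r+1}(\nu^k)^{a_{r+1}}\,u_k(0)\,v_k(n).$$
Multiply by $f_a(s)$ and sum over $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The polynomial $D_d$ is symmetric in $\nu$, has integer coefficients and has degree $N_d$. Write $\hat D_d=\sum_nP_n(s)R^n$. Then $P_n\in\Z[s]$, and $\deg P_n+2|n|\le N_d$ whenever $P_n\ne0$. By \eqref{hat},
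$$D_d(s,\nu)M_\nu(s)=\sum_{n\in\Z_+^r}P_n(s)M_\nu(s+n).$$
For $J=\{1,\ldots,m\}$ we have $s_m+\nu^k_J=-k_m$. Thus $D_d(s,\nu^k)$ contains the factor $(-k_m)_{d_m}$, which is zero if $0\le k_m<d_m$. So only the terms with $k\ge d$ survive in Proposition~\ref{spec}, and this proves \eqref{Pn}. If $n\not\ge d$, no terms survive. In that case $P_n$ vanishes at all generic points, and hence identically.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{IS}]
Take $d=\delta e_m$ and $N=N_d$. Theorem~\ref{main} gives the conjecture with $\deg f_n+2|n|\le N$. To obtain equality we add a multiple of the case $l=2$ of \eqref{eig}. For each $n\ge d$ with $2|n|+2\le N$, add to the right side of \eqref{mainrec} the vanishing expression
$$t\,s_1^{N-2|n|-2}\Big(\big[Q(s+n)+\sigma_2(\nu)\big]M_\nu(s+n)-\sum_iM_\nu(s+n+e_i)\Big).$$
For $n\ge d$ with $2|n|\le N$, the coefficient of $M_\nu(s+n)$ changes by $t$ times a polynomial of degree at most $N-2|n|$. If $2|n|+2\le N$, this polynomial contains the term $s_1^{N-2|n|-2}\sigma_2(\nu)$. Otherwise it is a nonzero multiple of $s_1^{N-2|n|}$, provided that $n\ne d$. So for large $t$ all coefficients have the required degree, except possibly when $2\delta+2>N$. This exception means that $\delta=0$, or $r=1$, or $r=2$ and $\delta=1$. The first case is trivial, and in the other two the claim follows from \eqref{low}.
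\end{proof}

\subsection{The lowest shift}

For $d=n=e_m$, the sum \eqref{Pn} has one term. With $\nu=p(s+e_m)$ we have $c_\nu(e_m)=1/(1+\nu_m-\nu_{m+1})$. This cancels the two factors of $D_{e_m}(s,\nu)$ indexed by $\{1,\ldots,m\}$ and $\{1,\ldots,m-1,m+1\}$. Hence, in every rank,
\be\label{lowest}
P_{e_m}(s)=\prod_J\big(s_m+p(s+e_m)_J\big),
\ee
where $J$ runs over the remaining subsets with $m$ elements. For $r=1$ this equals $1$, and for $r=2$ it equals $s_1+s_2$, in agreement with \eqref{low}.

\subsection{The case $r=3$ and $d=e_2$}

Here
$$\hat D_{e_2}=s_2^6+2s_2^4h_2+s_2^2(h_2^2-4h_4)-h_3^2 .$$
Writing $a=s_2+s_1-s_3$ and $b=s_2-s_1+s_3$, we find
\begin{multline*}
\prod_{i<j}(s_2+\nu_i+\nu_j)\,M_\nu(s)=ab\,(2s_2+1)(s_1+s_3-1)M_\nu(s+e_2)+ab\,M_\nu(s+2e_2)\\
+(2s_2+1)\big[a\,M_\nu(s+e_1+e_2)+b\,M_\nu(s+e_2+e_3)\big].
\end{multline*}
On the plane $a=0$ only the last term on the right remains. The resulting two-term relation agrees with Stade's evaluation \cite{stade} of $M_\nu$ on that plane as
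$$\Gamma(2s_2)^{-1}\prod_i\Gamma(s_1+\nu_i)\prod_{i<j}\Gamma(s_2+\nu_i+\nu_j).$$

\section{Poles and residues}\label{s3}

\begin{prop}\label{entire}
The function
$$E_\nu(s)=M_\nu(s)\Big/\prod_{m=1}^r\prod_{|J|=m}\Gamma(s_m+\nu_J)$$
extends to an entire function on $\C^r\times\h$.
\end{prop}

\begin{proof}
For $\nu$ in a bounded open set, $M_\nu(s)$ is holomorphic in $(s,\nu)$ on a region $\Re s_m>C$, $1\le m\le r$. By \eqref{mainrec}, $D_dM_\nu$ is holomorphic for $\Re s_m>C-d_m$. Now $E_\nu$ is the quotient of $D_dM_\nu$ by $\prod_{m,J}\Gamma(s_m+\nu_J+d_m)$, and $d$ is arbitrary.
\end{proof}

Suppose $\nu$ is generic and $k\in\Z^r$. Near $s=-\nu'-k$, the only gamma factors in Proposition~\ref{entire} which can be singular are those with $J=\{1,\ldots,m\}$. The iterated residue
$$\rho_\nu(k)=\lim_{s\to-\nu'-k}M_\nu(s)\prod_{m=1}^r(s_m+\nu'_m+k_m)$$
therefore exists, and is zero unless $k\ge0$. Any relation $\sum_nf_n(s,\nu)M_\nu(s+n)=0$ with polynomial coefficients implies
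\be\label{transfer}
\sum_nf_n(-\nu'-k,\nu)\,\rho_\nu(k-n)=0,\qquad k\in\Z^r.
\ee

The next statement is the Mellin form of Hashizume's expansion \cite{h} of $\Psi_\nu$ in fundamental Whittaker functions. We give a proof, since we rely on it below.

\begin{prop}\label{res}
For generic $\nu$,
$$\rho_\nu(k)=c_\nu(k)\prod_{i<j}\Gamma(\nu_j-\nu_i).$$
\end{prop}

\begin{proof}
Applying \eqref{transfer} to $h_2M_\nu=\sigma_2(\nu)M_\nu$, and using $\sigma_2(\nu)=-Q(\nu')$, shows that $\rho_\nu$ satisfies \eqref{rec}. Hence $\rho_\nu(k)=\rho_\nu(0)c_\nu(k)$. By Proposition~\ref{entire}, $\rho_\nu(0)$ is the restriction of a meromorphic function of $\nu$. It is enough to compute it for real generic $\nu$ with $\nu_1<\cdots<\nu_{r+1}$.

In \eqref{giv}, change variables to $\gamma_{ki}=e^{x_{k,i}-x_{k-1,i}}$ for $1\le i<k\le r+1$. The first sum in the exponent becomes
$$\sum_k\nu_kx_k+\sum_{i<k}(\nu_k-\nu_i)\log\gamma_{ki},$$
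and $e^{x_{k-1,i}-x_{k,i+1}}$ becomes $y_i$ times a Laurent monomial in the new variables. Thus
$$\Psi_\nu(y)=\prod_{i<k}\Gamma(\nu_k-\nu_i)\ \prod_my_m^{\nu'_m}\ \E\exp\Big(-\sum_my_mU_m\Big),$$
where the $\gamma_{ki}$ are now independent gamma random variables with parameters $\nu_k-\nu_i$, and each $U_m$ is a nonempty sum of Laurent monomials in them. For small $\epsilon_1,\ldots,\epsilon_r>0$, Tonelli's theorem gives
$$M_\nu(-\nu'+\epsilon)=\prod_{i<k}\Gamma(\nu_k-\nu_i)\ \prod_m\Gamma(\epsilon_m)\ \E\prod_mU_m^{-\epsilon_m}.$$
The expectation is finite and tends to $1$ as $\epsilon\to0$. Indeed, each $U_m$ is bounded below by a single monomial, and gamma variables have finite moments of all sufficiently small positive and negative orders. The Mellin integral converges on a convex tube, so this value agrees with the meromorphic continuation. Multiply by $\prod_m\epsilon_m$ and let $\epsilon\to0$.
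\end{proof}

\begin{rem}
Theorem~\ref{main} also gives the residues along single hyperplanes. Let $\nu$ be generic, $|J|=m$ and $d=\delta e_m$. The terms of \eqref{mainrec} with $n_m>\delta$ have no pole along $s_m=-\nu_J-\delta$. On that hyperplane, therefore,
$$\Res M_\nu(s)=\frac{(-1)^\delta}{\delta!}\prod_{\substack{|K|=m\\ K\ne J}}\frac1{(\nu_K-\nu_J-\delta)_\delta}\ \sum_{n_m=\delta}P_n(s)\Res M_\nu(s+n),$$
with all residues taken in $s_m$. Each residue on the right is at the first pole of its series, where it is known in terms of Mellin transforms of lower rank \cite{stade}.
\end{rem}

\section{Classification of the recurrences}\label{s4}

In this section all sums are finite, and identities are required to hold for all $\nu\in\h$. Let $\A[\nu]=\C[\h]\otimes\A$.

\begin{thm}\label{sharp}\
\begin{enumerate}
\item If $A\in\A$ and $AM_\nu=0$, then $A=0$. In particular, the $P_n$ are the only polynomials in $s$ for which \eqref{mainrec} holds.
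\item Let $f(s,\nu)$ be a polynomial and $d\in\Z_+^r$. There exist polynomials $f_n(s,\nu)$ with
\be\label{any}
f(s,\nu)M_\nu(s)=\sum_{n\ge d}f_n(s,\nu)M_\nu(s+n)
\ee
if and only if $D_d$ divides $f$.
\item The annihilator of $M_\nu$ in $\A[\nu]$ is the left ideal generated by the operators $h_l-\sigma_l(\nu)$, $2\le l\le r+1$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Suppose $A\ne0$, and choose $n$ minimal with $A_n\ne0$. Taking $k=n$ in \eqref{transfer} gives $A_n(-\nu'-n)\rho_\nu(0)=0$ for generic $\nu$. By Proposition~\ref{res}, $\rho_\nu(0)\ne0$. So $A_n=0$, a contradiction.

(2) Sufficiency follows from Theorem~\ref{main}. Conversely, assume \eqref{any}, and fix $m$ and an integer $0\le j<d_m$. For every $k\in\Z_+^r$ with $k_m=j$, \eqref{transfer} and Proposition~\ref{res} give
$$f(-\nu'-k,\nu)\,c_\nu(k)=0$$
for generic $\nu$. By \eqref{rec}, $c_\nu(k)$ is a rational function of $\nu$, and it is positive when $\nu$ is real and decreasing. Hence $f(-\nu'-k,\nu)=0$ for all $\nu$. As $\nu$ and the other coordinates of $k$ vary, the points $(-\nu'-k,\nu)$ form a Zariski dense subset of the hyperplane $s_m+\nu'_m+j=0$. So $s_m+\nu'_m+j$ divides $f$. Since $M_\nu$ is symmetric in $\nu$, the same holds with $\nu'_m$ replaced by any $\nu_J$ with $|J|=m$. The linear factors obtained in this way are pairwise non-proportional, and their product is $D_d$.

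(3) Let $I$ be the left ideal in question. It annihilates $M_\nu$ by \eqref{eig}. Choose a basis $b_1,\ldots,b_{(r+1)!}$ of $\C[\h]$ as a module over the symmetric polynomials. Since the $h_l$ commute, a symmetric polynomial in $\nu$ standing on the right may be replaced, modulo $I$, by the corresponding polynomial in the $h_l$. Thus every element of $\A[\nu]$ is congruent modulo $I$ to a sum $\sum_jb_j(\nu)A^{(j)}$ with $A^{(j)}\in\A$. If this sum annihilates $M_\nu$, then by symmetry
$$\sum_jb_j(w\nu)\,A^{(j)}M_\nu=0$$
for every permutation $w$. The $b_j$ form a basis of a Galois extension with group $S_{r+1}$, so $\det(b_j(w\nu))$ is not identically zero. Hence $A^{(j)}M_\nu=0$ for each $j$, and $A^{(j)}=0$ by (1).
\end{proof}

\section{Other root systems and other $K$-types}\label{s5}

Let $G=NAK$ be an Iwasawa decomposition of a connected split real semisimple Lie group with finite centre and Lie algebra $\g$. Now let $\h$ be the complexified dual of the Lie algebra of $A$. Denote the simple roots by $\alpha_1,\ldots,\alpha_r$, the fundamental coweights by $\omega_1^\vee,\ldots,\omega_r^\vee$, the half-sum of positive roots by $\varrho$, and the Weyl group by $W$. Put $p(s)=-\sum_is_i\alpha_i$ and
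$$D_d(s,\nu)=\prod_{m=1}^r\prod_{\mu\in W\omega_m^\vee}\big(s_m+\langle\nu,\mu\rangle\big)_{d_m},\qquad N_d=\sum_{m=1}^rd_m\,|W\omega_m^\vee| .$$
In type $A_r$ these agree with the earlier definitions.

Fix a unitary character $\chi$ of $N$ which is nontrivial on each simple root subgroup, and a finite-dimensional representation $(\tau,V)$ of $K$. Let $\kappa=2$ if $\tau$ is trivial and $\kappa=1$ otherwise, and use the coordinates $y_i=a^{\kappa\alpha_i}$ on $A$. By a Whittaker function with parameter $\nu\in\h$ we mean a smooth function $\W:G\to V$ with infinitesimal character $\kappa\nu$ such that
\be\label{equi}
\W(ugk)=\chi(u)\tau(k)^{-1}\W(g),\qquad u\in N,\ g\in G,\ k\in K.
\ee
We also impose the usual condition of uniform moderate growth: there is a constant $C$ such that $(X\W)(a)=O_X\big(\prod_i(y_i+y_i^{-1})^C\big)$ for every $X\in U(\g)$, acting by right derivatives. Set
$$\M(s)=\int_{(0,\infty)^r}a^{-\varrho}\,\W(a)\prod_{i=1}^ry_i^{s_i}\,\frac{dy_i}{y_i}.$$

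\begin{thm}\label{general}
For each $d\in\Z_+^r$ there are polynomials $P_n(s)$ with values in $\operatorname{End}V$, independent of $\nu$ and $\W$ and with $\deg P_n\le N_d-\kappa|n|$, such that
$$D_d(s,\nu)\,\M(s)=\sum_{n\ge d,\ \kappa|n|\le N_d}P_n(s)\,\M(s+n).$$
\end{thm}

\begin{proof}
We first construct the analogues of the $h_l$. Write $U(\g)=U(\mathfrak n)U(\mathfrak a)U(\mathfrak k)$, using the Lie algebras of $N$, $A$ and $K$. Consider a monomial $X_{\mathfrak n}X_{\mathfrak a}X_{\mathfrak k}$, where $X_{\mathfrak n}$ is a product of root vectors of total weight $\beta$. For a function satisfying \eqref{equi}, this monomial acts on the restriction to $A$ as the product of $a^\beta d\chi(X_{\mathfrak n})$, the derivative $X_{\mathfrak a}$, and a constant matrix. The scalar $d\chi(X_{\mathfrak n})$ is nonzero exactly when all the root vectors are simple.

Taking such monomials in the growth condition shows that $\W$ and its derivatives along $A$ decay rapidly as any $y_i\to\infty$. So $\M(s)$ converges when the real parts of the $s_i$ are large, and we may integrate by parts there.

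For $g\in\C[\h]^W$, let $Z_g$ be the element of the centre of $U(\g)$ whose Harish-Chandra image is $\lambda\mapsto g(\lambda/\kappa)$. It has order $\deg g$, and $Z_g\W=g(\nu)\W$. If $\tau$ is trivial, only weights $\beta$ in twice the root lattice contribute to its action. This is because $Z_g$ is fixed by the automorphisms which change the signs of the simple root spaces and their negatives, and these preserve $\mathfrak n$, $\mathfrak a$ and $\mathfrak k$. So in either case $Z_g$ acts on $a^{-\varrho}\W(a)$ as a polynomial in the $y_i$ and $y_i\,\partial/\partial y_i$ with matrix coefficients.

Replacing $y_i$ by $R_i$ and $y_i\,\partial/\partial y_i$ by $-s_i$, we obtain an algebra homomorphism
$$g\mapsto h_g=\sum_{n\in\Z_+^r}g_n(s)R^n,\qquad h_g\M=g(\nu)\M ,$$
with $\deg g_n+\kappa|n|\le\deg g$ whenever $g_n\ne0$. Since $\g$ is split, $Z_g\in U(\mathfrak a)+\mathfrak nU(\g)$. By the definition of the Harish-Chandra isomorphism, $g_0(s)$ is therefore the scalar $g(p(s))$.

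Now write $D_d=\sum_af_a(s)g^{(a)}(\nu)$ with $g^{(a)}\in\C[\h]^W$ and $\deg f_a+\deg g^{(a)}\le N_d$. Define the $P_n$ by
$$\sum_nP_n(s)R^n=\sum_af_a(s)\,h_{g^{(a)}}.$$
This operator acts on $\M$ as multiplication by $D_d$, and its coefficients satisfy the degree bound. It remains to show that $P_n=0$ when $n\not\ge d$.

Fix such an $n$, and form block matrices on the box $B=\{0\le k\le n\}$ as in \eqref{mat}. Let $H$ be the matrix of $h_q$, where $q$ is the invariant quadratic form. Its diagonal blocks are the scalars $\lambda_k=q(p(s+k))$. Fix $s$ outside finitely many hyperplanes, so that these are distinct. Let $Y$ be the matrix of $h_g$ for $g=D_d(s,\cdot)$. Then $Y$ commutes with $H$, and $Y[0,n]=P_n(s)$.

Every $k\in B$ has $k_m<d_m$ for some $m$. The diagonal block $Y[k,k]=D_d(s,p(s+k))$ contains the factor $(-k_m)_{d_m}$, and so is zero. If $Y\ne0$, choose a nonzero block $Y[j,j']$ with $|j'-j|$ minimal. Then $j\ne j'$, and
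$$(HY-YH)[j,j']=(\lambda_j-\lambda_{j'})\,Y[j,j']\ne0,$$
a contradiction. Thus $P_n(s)=0$ for a dense set of $s$, which completes the proof.
\end{proof}

\end{document}
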